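\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{leftmargin=.4in,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\F}{\mathbb F}\nc{\Z}{\mathbb Z}\nc{\Q}{\mathbb Q}\nc{\A}{\mathbb A}
\nc{\cT}{\mathcal T}\nc{\cS}{\mathcal S}\nc{\cI}{\mathcal I}
\nc{\fX}{\mathfrak X}\nc{\bX}{\mathbf X}\nc{\bU}{\mathbf U}\nc{\bY}{\mathbf Y}\nc{\bN}{\mathbf N}
\nc{\al}{\alpha}\nc{\be}{\beta}\nc{\ga}{\gamma}\nc{\la}{\lambda}\nc{\si}{\sigma}
\nc{\om}{\omega}\nc{\ka}{\kappa}\nc{\ve}{\varepsilon}\nc{\Del}{\Delta}
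\nc{\ot}{\otimes}\nc{\ol}{\overline}\nc{\wh}{\widehat}\nc{\wt}{\widetilde}
\nc{\ad}{\mathsf{ad}}\nc{\Ad}{\mathsf{Ad}}\nc{\id}{\mathsf{id}}\nc{\op}{\mathsf{op}}
\nc{\hgt}{\mathsf{ht}}\nc{\Ins}{I_{\mathsf{ns}}}\nc{\Ieq}{I_{\mathsf{eq}}}
\nc{\pr}[2]{\langle #1,#2\rangle}
\nc{\fin}{\hfill$\diamond$}

\begin{document}

\title[Universal K-matrices at roots of unity]{Universal K-matrices for Nichols algebras and quantum Kac-Moody algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the universal K-matrices of Appel and Vlaar from generic quantum Kac-Moody algebras to quantum doubles of Nichols algebras of diagonal type, with black nodes allowed. The existence proof uses the antipode in place of the defining relations. It yields a universal K-matrix for every Satake diagram of Kac-Moody type when $q^2$ has odd or infinite order, larger than the absolute values of the Cartan integers, over any field of characteristic different from two. In characteristic zero we show that this is sharp: at odd order no other generalized Satake diagram has such a K-matrix, and at even order some Satake diagrams have none. In finite type we determine all diagrams and all parameters for which it exists, at odd and at even order.
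\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
This paper is about universal K-matrices at special values of the deformation parameter. Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra, $q$ an indeterminate, and $R$ the universal R-matrix of $U_q\mathfrak g$. To a generalized Satake diagram $(X,\tau)$ and suitable parameters one attaches a coideal subalgebra $B\subseteq U_q\mathfrak g$, an algebra automorphism $\psi$ and a Drinfeld twist $J$. The main theorem of Appel and Vlaar \cite[Sec.~8]{AV22} provides a series $K$ in the positive part of $U_q\mathfrak g$, with constant term $1$, such that
\begin{gather}
K\,b=\psi(b)\,K\qquad (b\in B),\label{eq:intw}\\
\Del(K)=J^{-1}\,(1\ot K)\,R^\psi\,(K\ot1),\label{eq:coprod}
\end{gather}
where $R^\psi=(\psi\ot\id)(R)$. This is a \emph{cylindrical structure}, and it implies the generalized reflection equation
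\begin{equation}\label{eq:RE}
(\psi\ot\psi)(R_{21})\,(1\ot K)\,R^\psi\,(K\ot 1)=(K\ot1)\,(R^\psi)_{21}\,(1\ot K)\,R .
\end{equation}
We call such a series a \emph{standard K-matrix}. All the universal K-matrices constructed for $U_q\mathfrak g$ in \cite{AV22} are gauge transforms of it.

We allow $q$ to be a nonzero element of a field, in particular a root of unity. The positive part is then the Nichols algebra, as in Lusztig's small quantum group. This is the form which carries an R-matrix.

\subsection{}
For generic $q$ the theory goes back to Bao and Wang \cite{BW18a} and to Balagovi\'c and Kolb \cite{BK19}. Generalized Satake diagrams were brought into it by Regelskis and Vlaar \cite{RV20}. Since \cite{AV22}, the set of parameters has been enlarged \cite{AV24b} (see also \cite{Sch26}), tensor K-matrices have been constructed \cite{AV24a}, and the quasi-K-matrix has been described by star products \cite{KY26}. These works assume that $q$ is generic.

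At roots of unity less is known. In finite type the quasi-K-matrix is integral for suitable parameters \cite{BW18b}. This places it in the divided power algebra, which is much larger than the small quantum group. Small quantum symmetric pairs of finite type are studied by Song and Zhang \cite{SZ26}. The closest earlier work is by Kolb and Yakimov \cite{KY20}. They treat Nichols algebras of diagonal type in the quasi-split case $X=\emptyset$, and leave general $X$ open. Their K-matrix exists under a condition which must be checked on each defining relation. Among small quantum groups, they carry out this check for $\mathfrak{sl}_3$. For a general Kac-Moody algebra at a root of unity no presentation of the Nichols algebra is available, so a different method is needed.

\subsection{}
Let $A=(a_{ij})$ be a generalized Cartan matrix with symmetrizer $(d_i)$, let $\F$ be a field and $q\in\F^\times$. Denote by $\ell$ the order of $q^2$ and by $\ell_i$ the order of $q^{2d_i}$; these may be infinite. We assume
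\begin{equation}\label{eq:H}
\ell_i>|a_{ij}|\qquad\text{for all } i,j .
\end{equation}
In particular $\ell_i\geqslant3$. Our main result is the following (Theorems~\ref{thm:satake} and~\ref{thm:criterion}, Corollary~\ref{cor:odd}, Example~\ref{ex:sharp}).

\begin{theorem*}\hfill
\begin{enumerate}
\item If $\operatorname{char}\F\neq2$ and $\ell$ is odd or infinite, then every Satake diagram has a standard K-matrix, for an explicit choice of parameters.
\end{enumerate}
Suppose now that $\operatorname{char}\F=0$.
\begin{enumerate}[resume]
\item If $\ell$ is odd, then a generalized Satake diagram which is not a Satake diagram has no standard K-matrix, whatever the parameters.
\item For every even $\ell\geqslant4$ there are a matrix $A$ and a Satake diagram with no standard K-matrix, whatever the parameters.
\item If $A$ is of finite type, or if $\ell$ is infinite, then a standard K-matrix exists if and only if the explicit conditions \textup{(C1)--(C3)} of Section~\ref{ss:criterion} hold.
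\end{enumerate}
\end{theorem*}

For transcendental $q$, part (iv) recovers the theorem of Appel and Vlaar (Remark~\ref{rmk:AV}). In finite type and at a root of unity, it produces cylindrical structures on finite-dimensional Hopf algebras, with no completion involved (Remark~\ref{rmk:small}).

\subsection{}
Part (i) is a special case of a result for an arbitrary symmetric bicharacter $\chi$ (Theorem~\ref{thm:nonres}). The argument has three steps.

First, we construct $\psi$ and $J$ directly, without braid group operators. Second, we solve the usual recursion for $K^{-1}$ in the shuffle algebra, where it is never obstructed. The solution is a linear form $\fX$ on the free algebra, and $K$ exists exactly when $\fX$ vanishes on the relations of the Nichols algebra. Third, the antipode acts by $-1$ on minimal relations, while for balanced parameters each component of $\fX$ is an eigenvector of the antipode. If no eigenvalue equals $-1$, then $\fX$ vanishes on all relations, whatever they are. The coproduct identity then follows from a uniqueness argument.

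For parts (ii) and (iv) we deform $q$ and adapt the argument of Gabber and Kac \cite{GK81}, using the derivations of De Concini and Kac \cite{DCK90}.

\subsection{}
Two limitations should be stated. Our non-existence results concern standard K-matrices, not arbitrary solutions of \eqref{eq:RE}. Also, in infinite type at a root of unity we do not determine all admissible parameters. There (C1)--(C3) are necessary, and they confine the first obstruction to antidominant weights, but Example~\ref{ex:sharp} shows that they are not sufficient.

\subsection{Outline}
Section~\ref{s:double} recalls quantum doubles of diagonal type and proves the lemma on the antipode. Section~\ref{s:twist} constructs the twist pair $(\psi,J)$. Section~\ref{s:K} contains the general existence theorem and the coproduct identity. Section~\ref{s:KM} applies these to quantum Kac-Moody algebras and states the criterion (C1)--(C3), which is proved in Section~\ref{s:roots}.

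\section{Quantum doubles of diagonal type}\label{s:double}

In this section we fix notation. The facts stated without proof are standard; see \cite{Ro98,He10,KY20} and, for the generic case, \cite[Chs.~1, 3, 4]{Lus94}.

\subsection{The shuffle algebra}
Let $\F$ be a field, $I$ a finite set, $Q=\bigoplus_{i\in I}\Z\al_i$ and $Q^+=\sum_i\Z_{\geqslant0}\al_i$. Fix a symmetric bicharacter $\chi\colon Q\times Q\to\F^\times$ and put $\chi_{ij}=\chi(\al_i,\al_j)$. For $\mu=\al_{i_1}+\dots+\al_{i_n}$ set
\[
\hgt(\mu)=n,\qquad \varpi(\mu)=\prod_{a<b}\chi_{i_ai_b},\qquad\text{so that}\quad \varpi(\mu+\nu)=\varpi(\mu)\varpi(\nu)\chi(\mu,\nu).
\]
We write $(n)_u=1+u+\dots+u^{n-1}$ and use the corresponding factorials and binomial coefficients.

Let $\cT$ be the free algebra on generators $F_i$ of weight $-\al_i$. It is a braided Hopf algebra for the braiding $\chi$, with the $F_i$ primitive. Its graded dual $\cS=\bigoplus_{\mu\in Q^+}\cS_\mu$ is the \emph{shuffle algebra}, and we put $\wh\cS=\prod_\mu\cS_\mu$. Define operators $l_i,r_i$ on $\wh\cS$ by
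\[
\pr{y}{l_i\xi}=\pr{F_iy}{\xi},\qquad \pr{y}{r_i\xi}=\pr{yF_i}{\xi}.
\]
Each $l_i$ commutes with each $r_k$. A series $\xi$ is determined by its constant term and the $l_i\xi$, and also by its constant term and the $r_i\xi$. If $\Ad(t_i)$ denotes multiplication by $\chi(\al_i,\mu)$ on $\cS_\mu$, then
\begin{equation}\label{eq:leibniz}
l_i(\xi\zeta)=l_i(\xi)\zeta+\Ad(t_i)(\xi)\,l_i(\zeta),\qquad r_i(\xi\zeta)=r_i(\xi)\Ad(t_i)(\zeta)+\xi\, r_i(\zeta).
\end{equation}

Let $E_i\in\cS_{\al_i}$ be dual to $F_i$. The \emph{Nichols algebra} is the subalgebra $U^+\subseteq\cS$ generated by the $E_i$, and $\wh U^+=\prod_\mu U^+_\mu$. The annihilator $\cI\subset\cT$ of $U^+$ is a graded Hopf ideal, and $U^-=\cT/\cI$. The assignment $E_i\mapsto F_i$ is an isomorphism $\om\colon U^+\to U^-$. The form $(x,x')=\pr{\om x}{x'}$ on $U^+$ is symmetric and nondegenerate.

\subsection{The antipode and minimal relations}
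Let $\dagger$ be the anti-automorphism of $\cT$ with $F_i^\dagger=-F_i$. Since $\chi$ is symmetric, its transpose is an anti-automorphism of $\cS$. It satisfies $E_i^\dagger=-E_i$ and $l_i(\xi^\dagger)=-(r_i\xi)^\dagger$. In particular $\dagger$ preserves $U^+$ and $\cI$. The antipode of $\cT$ is given on $\cT_{-\mu}$ by $S(y)=\varpi(\mu)y^\dagger$.

The next lemma is a dual form of the familiar fact that the half twist constrains the primitive elements of $\cT$, cf.~\cite{Fa11}.

\begin{lemma}\label{lem:antipode}
Let $\xi\in\cS_\mu$, $\mu\ne0$, and suppose that $l_i\xi,\,r_i\xi\in U^+$ for all $i$. Then $\xi$ vanishes on $\sum_i(F_i\cI+\cI F_i)$, and
\[
\xi+\varpi(\mu)\,\xi^\dagger\in U^+ .
\]
If $\xi\notin U^+$, then $\varpi(\mu)^2=1$.
\end{lemma}

\begin{proof}
The first claim restates the hypothesis. Let $p\in\cI_{-\mu}$. Its coproduct is $p\ot1+1\ot p+\sum p'\ot p''$, where $p'$ and $p''$ have nonzero weight and one of them lies in $\cI$. Hence $p+S(p)=-\sum S(p')p''$ lies in $\sum_i(F_i\cI+\cI F_i)$. Thus $\xi+\varpi(\mu)\xi^\dagger$ vanishes on $\cI$. Applying $\dagger$ and eliminating $\xi^\dagger$ gives $(1-\varpi(\mu)^2)\xi\in U^+$.
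\end{proof}

\subsection{The double}
Let $\wt U$ be the algebra generated by $E_i,F_i$ and the group $\{t_\la\}_{\la\in Q}$, subject to
\begin{equation}\label{eq:rels}
\begin{gathered}
t_\la E_i=\chi(\la,\al_i)E_it_\la,\qquad t_\la F_i=\chi(\la,\al_i)^{-1}F_it_\la,\\
[E_i,F_k]=\delta_{ik}(t_i-t_i^{-1}),
\end{gathered}
\end{equation}
where $t_i=t_{\al_i}$. It has the involution $\om\colon E_i\leftrightarrow F_i$, $t_\la\mapsto t_\la^{-1}$. The \emph{double} $U$ is the quotient of $\wt U$ by the ideal generated by $\cI$ and $\om(\cI)$. It has a triangular decomposition $U^-\ot\F[Q]\ot U^+$, and $\dagger$ extends to $U$ by $t_\la^\dagger=t_\la^{-1}$. Both $\wt U$ and $U$ are Hopf algebras, with $t_\la$ group-like and
\[
\Del(E_i)=E_i\ot1+t_i\ot E_i,\qquad \Del(F_i)=F_i\ot t_i^{-1}+1\ot F_i .
\]
One has $\Del\om=(\om\ot\om)\Del^\op$. Let $x\in U^+$, and let $\sum x'\ot x''$ be its coproduct in $\cS$, with $x''$ of weight $|x''|$. Then
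\begin{equation}\label{eq:comm}
\Del(x)=\sum x't_{|x''|}\ot x'',\qquad [x,F_i]=r_i(x)t_i-t_i^{-1}l_i(x).
\end{equation}

\subsection{The R-matrix}
We complete $U$ with respect to the left ideals $\sum_{\hgt(\mu)\geqslant n}U\,U^+_\mu$, and likewise its tensor powers. Let $\theta$ be an involution of $Q$ preserving $\chi$; it will be fixed in Section~\ref{s:twist}. For $g\in\Z\,\id+\Z\,\theta$ we adjoin to the completion of $U\ot U$ invertible symbols $\ka_g$, with $\ka_g\ka_{g'}=\ka_{g+g'}$ and
\[
\ka_g\,(x\ot y)\,\ka_g^{-1}=\chi(g\mu,\nu)\;xt_{g\nu}\ot yt_{g\mu}\qquad(x\in U_\mu,\ y\in U_\nu).
\]
They are invariant under the flip and multiplicative in each leg under $\Del$. On weight modules $\ka_g$ acts by $\chi(g\,\cdot,\cdot)$, once $\chi$ and $\theta$ have been extended to the group of weights. For an automorphism $\psi$ with $\psi(t_\la)=t_{\theta\la}$ and $\psi(U_\mu)=U_{\theta\mu}$, we put $(\psi\ot\id)\ka_g=(\id\ot\psi)\ka_g=\ka_{g\theta}$, and we apply $\psi$ to series term by term. We write $\ka=\ka_{\id}$.

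There is a unique $\Xi\in\prod_\mu U^-_{-\mu}\ot U^+_\mu$ with constant term $1$ such that $R=\ka\,\Xi$ satisfies $R\,\Del(u)=\Del^\op(u)R$ for all $u\in U$. It is a universal R-matrix, and $(\om\ot\om)\Xi=\Xi_{21}$. We shall often use the following observation, for $Z\in\prod_\mu U\ot U_\mu^+$:
\begin{equation}\label{eq:unique}
[Z,\Del(F_i)]=0\quad\Longrightarrow\quad(\id\ot r_i)Z=0 .
\end{equation}
It follows from \eqref{eq:comm}, by collecting the terms whose second leg lies in $U^+t_i$.

Following \cite[Sec.~2.4]{AV22}, a \emph{twist pair} consists of an algebra automorphism $\psi$ preserving the counit and a Drinfeld twist $J$ such that
\begin{equation}\label{eq:twistpair}
(\psi\ot\psi)\circ\Del^\op\circ\psi^{-1}=\Ad(J)\circ\Del,\qquad(\psi\ot\psi)(R_{21})=J_{21}RJ^{-1}.
\end{equation}

\section{Satake data and twist pairs}\label{s:twist}

In this section we attach a twist pair to a Satake datum. For quantum Kac-Moody algebras this is done in \cite{AV22} with quantum Weyl group operators. We use only the adjoint action of a Levi subalgebra.

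\subsection{Levi subalgebras}
Fix $X\subseteq I$, and let $Q_X$ be spanned by the $\al_j$, $j\in X$. Let $U_X$, $U_X^\pm$ and $\cT_X$ be the subalgebras generated by the generators with index in $X$. Put
\[
L=U_X\,\F[Q]=\bigoplus_{\la\in Q/Q_X}U_Xt_\la ,
\]
a direct sum of subcoalgebras. The part $\Xi_X$ of $\Xi$ with weights in $Q_X$ gives the R-matrix $R_X=\ka\,\Xi_X$ of $L$. The \emph{degree} of a weight is the sum of its coefficients outside $X$.

For $x\in U_\ga^+$ we have $\ad(E_j)x=E_jx-\chi(\al_j,\ga)xE_j$. For $i\notin X$ put $V_i=\ad(U_X^+)E_i$. Let $V=\bigoplus_{i\notin X}V_i$, and let $N$ be the subalgebra generated by $V$. The following facts belong to the theory of Radford biproducts, cf.~\cite{HS20}; we include the short proofs.

\begin{lemma}\label{lem:V}\hfill
\begin{enumerate}
\item For $j\in X$ we have $r_jV=0$ and $l_jV_i\subseteq V_i$. For $k\notin X$, the map $l_k$ kills the weight vectors of $V$ of height $>1$. Each $V_i$ is a simple graded $L$-module, and $(\cdot,\cdot)$ is nondegenerate on its weight spaces.
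\item For $e\in V$ we have $\Del(e)=e\ot1+(R_X)_{21}(1\ot e)(R_X)_{21}^{-1}$. In particular $\Del(e)-e\ot1$ has bidegree $(0,1)$.
\item $[V,\om V]\subseteq L$.
\item Multiplication $N\ot U_X^+\to U^+$ is bijective, and
\[
\ol\Xi:=\Xi_X^{-1}\Xi\in\textstyle\prod_\ga\om(N_\ga)\ot N_\ga .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:leibniz}, for $j\in X$ the kernel of $r_j$ is stable under $\ad(U_X^+)$, and for all $k\in I$ and $x\in U^+_\ga$,
\[
l_k(\ad(E_j)x)=\delta_{jk}\big(1-\chi(\al_j,\ga)^2\big)x+\chi_{jk}\,\ad(E_j)\,l_kx .
\]
This gives the claims on derivations. By \eqref{eq:comm}, $\ad(F_j)e=t_j^{-1}l_j(e)t_j$ for $e\in V$. So $V_i$ is a lowest weight $L$-module. A weight vector of height $>1$ killed by all $\ad(F_j)$ is killed by every $l_k$, $k\in I$, and is therefore zero. Thus $V_i$ is simple. Finally, the degree one part of $U^+$ is $VU_X^+$, and $V$ is orthogonal to $U^+E_j$ for $j\in X$. Hence the form is nondegenerate on $V$.

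(ii) For $e=E_i$ this holds because $E_i$ commutes with $U_X^-$. Assume it for $e\in V_\ga$. Put $[a,b]'=ab-\chi(\al_j,\ga)ba$ and $e'=[E_j,e]'$. Then $[\Del(E_j),e\ot1]'=e'\ot1$ and $[\Del^\op(E_j),1\ot e]'=1\ot e'$. Since $\Del(E_j)(R_X)_{21}=(R_X)_{21}\Del^\op(E_j)$, the formula follows for $e'$.

(iii) By \eqref{eq:comm}, $[V,F_k]\subseteq L$ for $k\notin X$. Suppose that $[V,f]\subseteq L$, with $f$ of weight $-\ga$, and let $j\in X$, $e\in V$. Since $[e,F_j]=-t_j^{-1}l_je$, we have
\[
[e,\,F_jf-\chi(\al_j,\ga)fF_j]\equiv-t_j^{-1}[l_je,f]\equiv0\pmod L .
\]

(iv) Moving the $E_j$, $j\in X$, to the right shows that $U^+=NU_X^+$. We have $r_j(xu)=x\,r_j(u)$ for $x\in N$. Consider a sum $\sum x_au_a$, with $0\neq x_a\in N$ and $u_a$ distinct members of a homogeneous basis of $U_X^+$. If $u_b$ has maximal height, a suitable homogeneous polynomial in the $r_j$ maps this sum to $x_b$. This proves injectivity, and also that $N=\bigcap_{j\in X}\ker r_j$. Now $\ol\Xi=R_X^{-1}R$ commutes with $\Del(F_j)$ for $j\in X$. By \eqref{eq:unique} its second legs lie in $N$. Since $(\om\ot\om)\ol\Xi=\ol\Xi_{21}$, its first legs lie in $\om(N)$.
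\end{proof}

\subsection{Satake data}

\begin{definition}
A \emph{Satake datum} consists of a subset $X\subseteq I$, an involution $\theta$ of $Q$ which preserves $\chi$ and fixes $Q_X$ pointwise, and, for each $i\notin X$, a nonzero vector $Y_i\in V$ of weight $\be_i:=-\theta(\al_i)$ such that $\ad(E_j)Y_i=0$ for all $j\in X$.\fin
\end{definition}

Fix a Satake datum and define $\tau(i)$ by $Y_i\in V_{\tau(i)}$. Then $\tau$ is an involution of $I\setminus X$. By simplicity, $Y_i$ spans $V_{\be_i}$, and its multiples are the only weight vectors of $V_{\tau(i)}$ killed by all $\ad(E_j)$, $j\in X$. Put
\[
\nu_i=\al_i+\be_i .
\]
The element $\nu_i-\nu_{\tau(i)}$ lies in $Q_X$ and is negated by $\theta$, so it is zero. Equivalently, $\al_i-\al_{\tau(i)}$ lies in the fixed lattice $Q^\theta$.

\begin{theorem}\label{thm:twist}
There is a unique algebra automorphism $\phi$ of $U$ which is the identity on $U_X$ and satisfies
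\[
\phi(t_\la)=t_{\theta\la},\qquad\phi(F_i)=t_i^{-1}Y_i,\qquad\phi(E_i)\in\F^\times\,\om\phi(F_i)\qquad(i\notin X).
\]
Put $\psi=\phi^{-1}$ and $J=\ka_\theta\,\Xi_X$. Then $(\psi,J)$ is a twist pair. Moreover, with $\phi^\dagger=\dagger\circ\phi\circ\dagger$, there are $\ve_i\in\F^\times$ such that
\begin{equation}\label{eq:eps}
\psi(F_i)=\ve_i\,\phi^\dagger(F_i)=-\ve_iY_i^\dagger t_i,\qquad\psi(E_i)=\ve_i^{-1}\phi^\dagger(E_i)\qquad(i\notin X).
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{ss:cross}--\ref{ss:Rid}.

\subsection{The cross relations}\label{ss:cross}
Put $g_i=t_i^{-1}Y_i$ and $h_i=\om(g_i)$. For $j\in X$ we have $\chi(\al_j,\be_i)=\chi_{ij}^{-1}$. So the condition on $Y_i$ says that $[E_j,g_i]=0$, and then $[F_j,h_i]=0$ too.

The symbol $\ka_{\id-\theta}$ commutes with $L\ot L$, and $R_X=\ka_{\id-\theta}J$. Hence $J$ is an R-matrix of $L$, and in particular a Drinfeld twist. The map $\Del'=\Ad(J_{21}^{-1})\circ\Del$ equals $\Del^\op$ on $L$. By Lemma~\ref{lem:V}(ii),
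\[
\Del(g_i)=g_i\ot t_i^{-1}+\Ad(J_{21}\ka_{\id-\theta})(t_i^{-1}\ot g_i).
\]
The first term is $\Ad(J_{21})(g_i\ot1)$, because $g_i$ commutes with $U_X^+$. The second is $\Ad(J_{21})(t_{\be_i}\ot g_i)$. Using $\om$ we obtain
\begin{equation}\label{eq:skewprim}
\Del'(g_i)=g_i\ot1+t_{\be_i}\ot g_i,\qquad\Del'(h_i)=1\ot h_i+h_i\ot t_{\be_i}^{-1}.
\end{equation}

Let $i,k\notin X$ and $x=[h_i,g_k]$. Since $\chi(\al_k,\be_i)=\chi(\al_i,\be_k)$, we have
\[
x=\chi(\al_i,\be_k)^{-1}\,t_it_k^{-1}\,[\om Y_i,Y_k],
\]
which lies in $L$ by Lemma~\ref{lem:V}(iii). By \eqref{eq:skewprim}, $\Del^\op(x)=t_{\be_k}\ot x+x\ot t_{\be_i}^{-1}$. The elements $t_{\be_k}$ and $t_{\be_i}^{-1}$ lie in different summands $U_Xt_\la$ of the coalgebra $L$. Comparing components shows that $x$ is a multiple of $t_{\be_i}^{-1}-t_{\be_k}$. If $i\ne k$, then $x$ has nonzero weight, so $x=0$. If $i=k$, then \eqref{eq:comm} shows that the coefficient of $t_{\be_i}^{-1}$ in the triangular decomposition of $Y_i\,\om(Y_i)$ is $\pm(Y_i,Y_i)$. This is nonzero by Lemma~\ref{lem:V}(i). Hence
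\begin{equation}\label{eq:ci}
c_i[h_i,g_i]=t_{\be_i}^{-1}-t_{\be_i},\qquad c_i=\pm\chi(\al_i,\be_i)\,(Y_i,Y_i)^{-1}.
\end{equation}
Setting $\phi(E_i)=c_ih_i$, we obtain a homomorphism $\phi\colon\wt U\to U$. By \eqref{eq:skewprim} it satisfies
\begin{equation}\label{eq:phiDel}
\Del'\circ\phi=(\phi\ot\phi)\circ\Del^\op .
\end{equation}
On each weight space of $\cT$ and of $\om(\cT)$, the maps $\phi\om$ and $\om\phi$ agree up to a nonzero scalar.

\subsection{The relations of the Nichols algebra}
For $y\in\cT_{-\ga}$ and $j\in X$ put $y\triangleleft F_j=yF_j-\chi(\ga,\al_j)F_jy$. If $\phi(y)=t_\ga^{-1}e$ with $e\in V$, then $\phi(y\triangleleft F_j)=-t_{\ga+\al_j}^{-1}l_je$. So every iterated bracket $y=F_i\triangleleft F_{j_1}\triangleleft\dots\triangleleft F_{j_n}$, with $i\notin X$ and of weight $-\ga$, satisfies
\begin{equation}\label{eq:bracket}
\phi(y)\in t_\ga^{-1}V_{-\theta\ga}.
\end{equation}
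These brackets generate a subalgebra $\cT'$ with $\cT=\cT'\cT_X$. Their images in $U$ span $\om(V)^\dagger$.

Suppose that $\phi(\cI)\neq0$. Choose $p\in\cI_{-\mu}$ with $z=\phi(p)\ne0$ and $\hgt(\mu)$ minimal. The degree $n$ of $\mu$ is positive, because $\phi$ fixes the $F_j$, $j\in X$. By minimality, $z$ commutes with $E_j$ for $j\in X$, and \eqref{eq:phiDel} gives
\begin{equation}\label{eq:zprim}
\Del'(z)=z\ot1+t_{-\theta\mu}\ot z .
\end{equation}
By \eqref{eq:bracket} we can write $z=\sum t_\ga^{-1}x_{\ga,a}f_{\ga,a}$, with linearly independent $x_{\ga,a}\in N_{-\theta\ga}$ and with $f_{\ga,a}\in U_X^-$ of weight $\ga-\mu$. Expand $[E_j,z]$ in $\F[Q]\,U^+U^-$ by means of \eqref{eq:comm}. The terms $t_\la xf$ with $\la+|f|=2\al_j-\mu$ add up to $\sum t_\ga^{-1}x_{\ga,a}\,t_j\,\om l_j\om(f_{\ga,a})$. Hence $l_j\om(f_{\ga,a})=0$ for all $j\in X$, and each $f_{\ga,a}$ is a scalar. Thus $z=t_\mu^{-1}x$ with $x\in N_{-\theta\mu}$.

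If $n\geqslant2$, then by \eqref{eq:zprim} the element $\Del(x)$ has no component of bidegree $(n-1,1)$. So $r_kx=0$ for $k\notin X$. Also $r_jx=0$ for $j\in X$, whence $x=0$. If $n=1$, then $x\in V$, and $[E_j,z]=0$ says that $\ad(E_j)x=0$. So $x$ is a multiple of some $Y_i$, and $\mu=\al_i$; but $\cI_{-\al_i}=0$. Both cases are impossible. Therefore $\phi$ kills $\cI$, and hence $\om(\cI)$. It descends to an endomorphism of $U$.

\subsection{Invertibility and the R-matrix}\label{ss:Rid}
By \eqref{eq:bracket}, $\phi(\om Y_i^\dagger)\in\F\,t_{\be_i}^{-1}E_i$, so $\phi(Y_i^\dagger t_i)\in\F F_i$. Thus $\phi\circ\phi^\dagger$ is the identity on $L$ and multiplies each $F_i$, and likewise each $E_i$, by a scalar. As it fixes $[E_i,F_i]$, these two scalars are inverse to each other. So $(\phi\circ\dagger)^2$ is bijective. This proves that $\phi$ is an automorphism, and gives \eqref{eq:eps}. Together with \eqref{eq:bracket} we get
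\begin{equation}\label{eq:psiN}
\psi(\om N_\ga)\subseteq U^+_{-\theta\ga}\,t_\ga,\qquad\psi(N_\ga)\subseteq U^-_{\theta\ga}\,t_\ga^{-1}.
\end{equation}

Clearly $\psi$ preserves the counit, and $\psi\ot\psi$ fixes $J$ and $R_X$. So \eqref{eq:phiDel} gives the first identity in \eqref{eq:twistpair}. It follows that $R'=J_{21}^{-1}(\psi\ot\psi)(R_{21})J$ intertwines $\Del$ and $\Del^\op$. Since $R=R_X\ol\Xi$, we have
\[
R'=\ka\cdot\ka_\theta^{-1}(\psi\ot\psi)(\ol\Xi_{21})\,\ka_\theta\cdot\Xi_X .
\]
By Lemma~\ref{lem:V}(iv) and \eqref{eq:psiN}, the middle factor lies in $\prod_\mu U^-_{-\mu}\ot U^+_\mu$ and has constant term $1$. The uniqueness of $\Xi$ gives $R'=R$. This completes the proof of Theorem~\ref{thm:twist}.\qed

\subsection{The scalars $\ve_i$}
Put $Y_i^*=-\ve_iY_i^\dagger$ and $Z_i=r_{\tau(i)}(Y_i)\in U_X^+$. For $k\neq\tau(i)$ we have $r_kY_i=0$ and $l_kY_i^*=0$. In particular $Z_i\ne0$. For generic $q$, an identity similar to the next one is derived in \cite{KY26}.

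\begin{lemma}\label{lem:Z}
For $i\notin X$ we have $Z_i=l_i(Y^*_{\tau(i)})=\ve_{\tau(i)}Z_{\tau(i)}^\dagger$.
\end{lemma}

\begin{proof}
Let $k=\tau(i)$. Applying $\psi$ to $g_iF_k-\chi_{ik}F_kg_i=t_i^{-1}[Y_i,F_k]$ gives
\[
-[Y_k^*,F_i]\,t_k=\psi\big(t_i^{-1}[Y_i,F_k]\big).
\]
Expand both sides by \eqref{eq:comm} and compare the components in $U_Xt_i^{-1}t_k$, a subspace fixed pointwise by $\psi$. This gives the first equality. The second follows from the definition of $Y_k^*$.
\end{proof}

Consequently $\ve_i\ve_{\tau(i)}=1$. If $\tau(i)=i$, then $\ve_i$ is a sign, independent of the normalization of $Y_i$. If $\tau(i)\ne i$, then $\ve_i$ takes every value in $\F^\times$ as $Y_i$ is rescaled.

\section{Universal K-matrices}\label{s:K}

In this section we prove the general existence theorem and show that a standard K-matrix always gives a cylindrical structure. We keep the Satake datum fixed.

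\subsection{The coideal subalgebra}
Let $\Ins$ be the set of $i\notin X$ such that $\be_i=\al_i$ and $\chi(\al_i,Q^\theta)=1$. Choose $\si_i\in\F$, with $\si_i=0$ unless $i\in\Ins$. The \emph{parameters} are the $\si_i$ and the normalizations of the $Y_i$. Put $Y_j=Y_j^*=0$ for $j\in X$, and for all $i\in I$ define
\[
W_i=Y_i+\si_i,\qquad W_i^*=Y_i^*+\si_i,\qquad B_i=F_i+t_i^{-1}W_i .
\]
Then $\psi(B_i)=F_i+W_i^*t_i$. Let $B$ be the subalgebra generated by $U_X$, the $t_\la$ with $\la\in Q^\theta$, and the $B_i$. By \eqref{eq:comm} and Lemma~\ref{lem:V}(ii),
\begin{equation}\label{eq:DelB}
\Del(B_i)\in 1\ot F_i+B_i\ot t_i^{-1}+U_X\F[Q^\theta]\ot U^+t_i^{-1}.
\end{equation}
So $B$ is a right coideal subalgebra.

\begin{definition}
A \emph{standard K-matrix} is a series $K\in\wh U^+$ with constant term $1$ which satisfies \eqref{eq:intw}.\fin
\end{definition}

\subsection{The formal quasi-K-matrix}
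There is a unique $\fX=\sum_\mu\fX_\mu\in\wh\cS$ such that
\begin{equation}\label{eq:left}
\fX_0=1,\qquad l_i\fX=-W_i\,\fX\qquad(i\in I),
\end{equation}
since these equations prescribe its value on each word in terms of shorter words. This is the recursion of \cite{BW18a,BK19}, read in the shuffle algebra.

\begin{proposition}\label{prop:X}\hfill
\begin{enumerate}
\item If $\fX_\mu\neq0$, then $\mu$ is a sum of weights $\nu_i$ and of weights $\al_i$ with $\si_i\ne0$. In particular $\theta\mu=-\mu$ and $\chi(\mu,Q^\theta)=1$.
\item $\fX$ commutes with $U_X^+$.
\item $r_k\fX=-\fX\,W_k^*$ for all $k\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:left} by induction. For the others, note that a series $C$ with constant term $0$ and $l_iC=-W_iC$ for all $i$ must vanish.

(ii) Let $j\in X$ and $C=[E_j,\fX]$. We have $\chi_{ij}E_jW_i=W_iE_j$, and $\Ad(t_j)\fX=\fX$ by (i). Hence \eqref{eq:leibniz} gives $l_iC=-\chi_{ij}E_jW_i\fX+W_i\fX E_j=-W_iC$.

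(iii) The series $C=r_k\fX+\fX W_k^*$ has constant term $0$. By \eqref{eq:leibniz},
\[
l_iC=-W_iC-r_k(Y_i)\,\Ad(t_k)(\fX)+\Ad(t_i)(\fX)\,l_i(Y_k^*).
\]
The last two terms vanish unless $i\notin X$ and $k=\tau(i)$. In that case $r_kY_i=l_iY_k^*\in U_X^+$ by Lemma~\ref{lem:Z}, and $\Ad(t_k)\fX=\Ad(t_i)\fX$ by (i). So they cancel by (ii).
\end{proof}

\subsection{Existence}
We call $\mu$ a \emph{first obstruction} if $\fX_\mu\notin U^+$ and $\hgt(\mu)$ is minimal with this property. By \eqref{eq:left} and Proposition~\ref{prop:X}(iii), Lemma~\ref{lem:antipode} then applies to $\fX_\mu$. The next criterion is the counterpart of condition (c) in \cite[Thm.~A]{KY20}.

\begin{proposition}\label{prop:crit}
The following are equivalent:
\begin{enumerate}
\item a standard K-matrix $K$ exists;
\item $\fX\in\wh U^+$;
\item $\fX$ vanishes on a set of homogeneous generators of the ideal $\cI$.
\end{enumerate}
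In this case $K=\fX^{-1}$.
\end{proposition}

\begin{proof}
For $\xi\in\wh U^+$, the equation $B_i\xi=\xi\,\psi(B_i)$ reads $[\xi,F_i]=t_i^{-1}W_i\xi-\xi W_i^*t_i$. By \eqref{eq:comm} it is equivalent to the pair $l_i\xi=-W_i\xi$, $r_i\xi=-\xi W_i^*$. So (i) implies $K^{-1}=\fX$, and (ii) implies (i) by Proposition~\ref{prop:X}. Clearly (ii) implies (iii). If (iii) holds and $\mu$ is a first obstruction, then $\fX_\mu$ vanishes on the generators and on $\sum_i(F_i\cI+\cI F_i)$. So it vanishes on $\cI$, a contradiction.
\end{proof}

The following theorem requires no information about $\cI$.

\begin{theorem}\label{thm:nonres}
Suppose that $\si_i=0$ and $\ve_i=\pm1$ for all $i\notin X$. Let $G\subseteq\F^\times$ be the subgroup generated by the scalars $\ve_i\varpi(\nu_i)$ and $\chi(\nu_i,\nu_k)$, for $i,k\notin X$. If $-1\notin G$, then a standard K-matrix exists.
\end{theorem}

\begin{proof}
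The $\nu_i$ for distinct $\tau$-orbits are linearly independent, and $\ve_i=\ve_{\tau(i)}$. So there is a character $\ve$ of the lattice they span with $\ve(\nu_i)=\ve_i$. By Proposition~\ref{prop:X}(iii),
\[
l_i(\fX^\dagger)=(\fX\,Y_i^*)^\dagger=-\ve_iY_i\,\fX^\dagger\quad(i\notin X),\qquad l_j(\fX^\dagger)=0\quad(j\in X).
\]
The series $\sum_\mu\ve(\mu)\fX_\mu$ satisfies the same recursion. Hence $\fX_\mu^\dagger=\ve(\mu)\fX_\mu$.

Suppose that $\mu$ is a first obstruction. By Lemma~\ref{lem:antipode},
\[
\big(1+\ve(\mu)\varpi(\mu)\big)\,\fX_\mu\in U^+ .
\]
As $\mu$ is a sum of weights $\nu_i$, the scalar $\ve(\mu)\varpi(\mu)$ lies in $G$. So it differs from $-1$, and $\fX_\mu\in U^+$, a contradiction.
\end{proof}

\begin{example}
Suppose that the values of $\chi$ generate a group not containing $-1$. Let $X=\emptyset$, let $\tau$ be any involution of $I$ preserving $\chi$, and take $\theta=-\tau$ and $Y_i=E_{\tau(i)}$. Then all $\ve_i$ equal $1$, so a standard K-matrix exists for $\si=0$.\fin
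\end{example}

\subsection{The coproduct identity}

\begin{theorem}\label{thm:cyl}
Let $K$ be a standard K-matrix.
\begin{enumerate}
\item The coproduct identity \eqref{eq:coprod} and the reflection equation \eqref{eq:RE} hold. Thus $(\psi,J,K)$ is a cylindrical structure on $U$, up to completion.
\item The tensor K-matrix is supported on $B$, in the sense that
\[
(R^\psi)_{21}(1\ot K)R=J_{21}\,\ka\,T\qquad\text{with}\quad T\in\textstyle\prod_\mu B\ot U^+_\mu .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $K'$ be the right-hand side of \eqref{eq:coprod}, and let $b\in B$. Since $\Del(b)\in B\ot U$, successive conjugation by $K\ot1$, $R^\psi$, $1\ot K$ and $J^{-1}$ acts as follows:
\[
\Del(b)\mapsto(\psi\ot\id)\Del(b)\mapsto(\psi\ot\id)\Del^\op(b)\mapsto(\psi\ot\psi)\Del^\op(b)\mapsto\Del(\psi b).
\]
Hence $Z=\Del(K)^{-1}K'$ commutes with $\Del(B)$. By Proposition~\ref{prop:X}(i),(ii),
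\begin{equation}\label{eq:JK}
J^{-1}(1\ot K)J=\sum_\mu t_\mu\ot K_\mu=\ka\,(1\ot K)\,\ka^{-1}.
\end{equation}
Moreover $R^\psi=J\cdot(\psi\ot\id)(\ol\Xi)$. By Lemma~\ref{lem:V}(iv) and \eqref{eq:psiN}, it follows that $K'$ lies in the algebra $\prod_{\la,\mu}U_\la^+t_\mu\ot U_\mu^+$ and has constant term $1$. The same holds for $\Del(K)$, and so for $Z$.

Grade this algebra by $\hgt(\la+\mu)$. If $Z\neq1$, let $Z'$ be the lowest nonzero component of $Z-1$. The lowest component of $\Del(B_i)$ is $\Del(F_i)$, so $Z'$ commutes with every $\Del(F_i)$. By \eqref{eq:unique}, $Z'=x\ot1$ with $x\in U^+$ of positive height. Then $[x,F_i]=0$ for all $i$, so $x=0$. This contradiction proves \eqref{eq:coprod}. As in \cite[Sec.~2.5]{AV22}, equation \eqref{eq:RE} follows from \eqref{eq:twistpair} and $R\,\Del(K)=\Del^\op(K)R$.

(ii) We follow the recursive argument of \cite{BW18a,Ko20}. Flipping \eqref{eq:coprod} and \eqref{eq:JK} gives the stated factorization with $T=(\fX\ot1)\,\Xi\,\Del(K)$. Write $T=\sum T_\mu$, where the second leg of $T_\mu$ lies in $U^+_\mu$. Then $T_0=1$, and $T\Del(B_i)=C_iT$ with
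\[
C_i=\Ad(\fX\ot1)\big(\ka^{-1}\Del^\op(\psi B_i)\,\ka\big).
\]
By \eqref{eq:comm} and Lemma~\ref{lem:V}(ii),
\[
\ka^{-1}\Del^\op(\psi B_i)\,\ka\in1\ot F_i+\psi(B_i)\ot t_i+U_X\F[Q^\theta]\ot U^+t_i .
\]
Hence $C_i-1\ot F_i\in B\ot U^+t_i$. In $T\Del(B_i)=C_iT$ we collect the terms with second leg in $U^+t_i$, using \eqref{eq:DelB}. This gives
\[
(\id\ot r_i)(T)\,(1\ot t_i)=(C_i-1\ot F_i)\,T .
\]
The $r_i$ have no common kernel on $U^+_\mu$ for $\mu\ne0$. So $T_\mu\in B\ot U_\mu^+$ by induction on $\hgt(\mu)$.
\end{proof}

\begin{remark}\label{rmk:small}
Suppose that $\dim U^+<\infty$ and that the $\chi_{ij}$ are roots of unity. Setting $t_\la=1$ for $\la$ in the radical of $\chi$ gives a finite-dimensional Hopf algebra, in whose tensor square the $\ka_g$ are represented by actual elements. All the series above are then finite sums. So $(\psi,J,K)$ is a cylindrical structure in the purely algebraic sense of \cite[Sec.~2.5]{AV22}.\fin
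\end{remark}

\section{Quantum Kac-Moody algebras}\label{s:KM}

In this section we specialize to Cartan matrices. Let $(\al_i,\al_j)=d_ia_{ij}$ and $\chi=q^{(\cdot,\cdot)}$, and put $q_i=q^{d_i}$. We assume \eqref{eq:H}. For $\mu=\sum m_i\al_i\in Q^+$ we have
\[
\varpi(\mu)=q^{n(\mu)},\qquad n(\mu)=\tfrac12(\mu,\mu)-\textstyle\sum_im_id_i .
\]
The quantum Serre elements lie in $\cI$. If $q$ is transcendental over $\Q$, they generate it \cite[33.1.3]{Lus94}, and $U$ is the quantum group of the derived algebra $\mathfrak g'$, with the $F_i$ rescaled.

\subsection{Decorations}
A \emph{decoration} is a pair $(X,\tau)$, where $X\subseteq I$ is of finite type and $\tau$ is an involution of $I$ preserving $A$, $(d_i)$ and $X$, such that $\theta=-w_X\tau$ fixes $Q_X$ pointwise. Here $w_X$ is the longest element of the Weyl group of $X$. Let $\rho_X^\vee$ be the half sum of the positive coroots of $X$. A decoration is
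\begin{itemize}
\item a \emph{generalized Satake diagram} if no $\tau$-fixed $i\notin X$ lies in a connected component of $X\cup\{i\}$ of type $\mathsf A_2$;
\item a \emph{Satake diagram} if $\al_i(\rho_X^\vee)\in\Z$ for all $\tau$-fixed $i\notin X$.
\end{itemize}
Every Satake diagram is a generalized Satake diagram. The set $\Ins$ consists of the $\tau$-fixed $i\notin X$ with no neighbour in $X$. Let $\Ieq$ be the set of $i\notin X$ with $a_{ik}=0$ for all $k\in X\cup\{\tau(i)\}$.

We use two results over $\Q(v)$, with $v$ an indeterminate in place of $q$. Let $T_{w_X}$ be Lusztig's automorphism and $i\notin X$. First, $V_i$ is finite-dimensional, with highest weight vector $T_{w_X}(E_i)$ \cite[Lem.~3.5]{Ko14}. Second, for a generalized Satake diagram, $r_i(T_{w_X}E_i)$ is fixed by the composite of $\tau$ and the reversal of words; see \cite[Thm.~4.1]{BW21} and, in this generality, \cite[Sec.~7]{AV22} or \cite{KY26}.

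\begin{lemma}\label{lem:KM}
Let $(X,\tau)$ be a decoration.
\begin{enumerate}
\item For $i\notin X$, the module $V_i$ has highest weight $w_X\al_i$. Hence $X$, $\theta$ and any choice of highest weight vectors $Y_i\in V_{\tau(i)}$ form a Satake datum.
\item Let $(X,\tau)$ be a generalized Satake diagram and $\tau(i)=i\notin X$. Then $\ve_i=(-1)^{\al_i(2\rho_X^\vee)}$, and $n(\nu_i)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M$ be the module $V_i$ formed over $\Q(v)$, and let $e=E_i$ be its lowest weight vector. Let $x$ be a word in the $E_j$ and $y$ a word in the $F_j$, $j\in X$, of opposite weights. Then $yx\cdot e=c_{xy}e$, where $c_{xy}\in\Z[v^{\pm1}]$ is computed from \eqref{eq:rels} alone. Since $V_i$ is simple, $\al_i+\ga$ is a weight of $V_i$ if and only if $c_{xy}(q)\ne0$ for some such words with $x$ of weight $\ga$. So every weight of $V_i$ is a weight of $M$. It remains to show that $w_X\al_i$ occurs.

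Let $\A_0$ be the localization of $\Z[v^{\pm1}]$ at the kernel of $v\mapsto q$. For $j\neq k$, the product $E_j^{(n)}E_k$ is a $\Z[v^{\pm1}]$-linear combination of the elements $\ad(E_j^{(s)})(E_k)\,E_j^{(n-s)}$ with $s\leqslant-a_{jk}$. Also $E_j^{(s)}\cdot e=0$ for $s>-a_{ji}$. By \eqref{eq:H}, the quantum factorials of these small $s$ are units of $\A_0$. Hence the $\A_0$-span of the vectors $x\cdot e$ is stable under all divided powers $E_j^{(n)}$. It therefore contains the extremal vector $e'$ of weight $w_X\al_i$, obtained from $e$ by divided powers along a reduced word for $w_X$. Up to a unit of $\A_0$, the vector $e$ is recovered from $e'$ by divided powers of the $F_j$. The same argument, now for the $F_j$, shows that $e$ lies in the $\A_0$-span of the vectors $y\cdot e'$. So $c_{xy}(q)\neq0$ for some $x$ of weight $w_X\al_i-\al_i$.

(ii) The vector $Y_i$ is a multiple of $\ad(x)E_i$ for some word $x$. Over $\Q(v)$ the latter is a multiple of $T_{w_X}(E_i)$, which is fixed by $\tau$. So $r_i(\ad(x)E_i)$ is fixed by reversal. Its values on words are Laurent polynomials in $v$, so the same holds at $q$. Thus $Z_i^\dagger=(-1)^{\hgt(\be_i-\al_i)}Z_i$. Since $\hgt(\be_i-\al_i)=-\al_i(2\rho_X^\vee)$, Lemma~\ref{lem:Z} gives $\ve_i$.

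The Dynkin diagram of $X$ is bipartite. Write $\nu_i=2\al_i+\ga_0+\ga_1$, with $\ga_0,\ga_1$ supported on its two parts. Then $n(\nu_i)\equiv(\ga_0,\ga_1)\pmod2$. As $(\ga_0,\nu_i)=0$, the number $(\ga_0,\ga_1)=-(\ga_0,\ga_0)-2(\ga_0,\al_i)$ is even.
\end{proof}

\subsection{Satake diagrams}

\begin{theorem}\label{thm:satake}
Suppose that $\operatorname{char}\F\ne2$ and that $\ell$ is odd or infinite. Let $(X,\tau)$ be a Satake diagram. Put $s=q^\ell\in\{\pm1\}$ if $\ell$ is odd, and $s=1$ otherwise. Take $\si=0$, and normalize the $Y_i$ so that $\ve_i=s^{n(\nu_i)}$ whenever $\tau(i)\ne i$. Then a standard K-matrix exists, and it has the properties in Theorem~\ref{thm:cyl}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:KM}(ii), $\ve_i=s^{n(\nu_i)}$ also when $\tau(i)=i$. So $\ve_i\varpi(\nu_i)=(sq)^{n(\nu_i)}$ for all $i\notin X$. Moreover $\chi(\nu_i,\nu_k)=(sq)^{2(\al_i,\nu_k)}$. The order of $sq$ is odd or infinite, so no power of $sq$ equals $-1$. Now apply Theorem~\ref{thm:nonres}.
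\end{proof}

This proof uses \eqref{eq:H} only for $i\in X$. In the quasi-split case no lower bound on $\ell$ is needed.

\subsection{The criterion}\label{ss:criterion}
From now on $\operatorname{char}\F=0$. By Proposition~\ref{prop:crit}, the existence of $K$ is unaffected by field extensions, so we take $\F$ algebraically closed. For $i\in\Ins$ we write the parameters as
\[
Y_i=(1-q_i^2)\,y_iz_i\,E_i,\qquad\si_i=-(y_i+z_i),\qquad y_i,z_i\in\F^\times .
\]
Consider the following conditions on a decoration and its parameters.
\begin{enumerate}[label=(C\arabic*),leftmargin=.5in]
\item $(X,\tau)$ is a generalized Satake diagram, and $\ve_i=1$ for $i\in\Ieq$.
\item If $i,j\in\Ins$, $a_{ij}$ is odd and $\si_j\ne0$, then $z_i=q_i^ky_i$ for some odd $k$ with $|k|\leqslant|a_{ij}|$.
\item If $q$ is a root of unity, then
\[
\ve_i^{\ell_i}\,\varpi(\ell_i\nu_i)=1\quad(i\notin X),\qquad y_i^{\ell_i}+z_i^{\ell_i}=0\quad(i\in\Ins).
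\]
\end{enumerate}
The first two are the conditions familiar at generic $q$, see \cite{BB10,Ko14,RV20,AV24b}.

\begin{theorem}\label{thm:criterion}\hfill
\begin{enumerate}
\item If a standard K-matrix exists, then \textup{(C1)--(C3)} hold.
\item If \textup{(C1)--(C3)} hold, then any first obstruction $\mu$ satisfies $q^{2n(\mu)}=1$ and $(\mu,\al_i)\leqslant0$ for all $i\in I$.
\item If $A$ is of finite type, or if $q$ is not a root of unity, then a standard K-matrix exists if and only if \textup{(C1)--(C3)} hold.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:roots}. We first draw some consequences.

\begin{corollary}\label{cor:odd}
Let $\ell$ be odd. A decoration has a standard K-matrix for some choice of parameters if and only if it is a Satake diagram.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:satake}. Conversely, assume (C1) and (C3), and let $\tau(i)=i\notin X$. By Lemma~\ref{lem:KM}(ii), $\varpi(\ell_i\nu_i)$ is a power of $q^2$, so it has odd order. Since $\ell_i$ is odd and $\ve_i=\pm1$, condition (C3) forces $\ve_i=1$. This means that $\al_i(\rho_X^\vee)\in\Z$.
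\end{proof}

\begin{example}\label{ex:sharp}
Let $3\leqslant\ell<\infty$. Take $I=\{1,\dots,\ell\}$, $d_i=1$, $a_{ij}=-2$ for all $i\neq j$, and the Satake diagram $(\emptyset,\id)$. Consider the sum over all permutations
\[
p=\sum_{w}F_{w(1)}\cdots F_{w(\ell)} .
\]
Its pairing with any product of $E_1,\dots,E_\ell$, each taken once, is $(\ell)_{q^{-2}}!=0$. So $p\in\cI$. By \eqref{eq:left}, $\pr{p}{\fX}=(-1)^\ell\,\ell!\,\si_1\cdots\si_\ell$. Hence a standard K-matrix can exist only if some $\si_i$ is zero.

If $\ell$ is even, then (C3) forces all $\si_i$ to be nonzero. So this Satake diagram has no standard K-matrix for any parameters. For every $\ell\geqslant3$, conditions (C1)--(C3) have solutions with all $\si_i\neq0$. So Theorem~\ref{thm:criterion}(iii) does not extend to all Cartan matrices.\fin
\end{example}

\begin{example}
Let $A$ be simply laced of finite type, $d_i=1$, $(X,\tau)=(\emptyset,\id)$, and let $\ell$ be even, so that $q^\ell=-1$. There is no standard K-matrix with $\si=0$, but there is one with $z_i=qy_i$ for all $i$.\fin
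\end{example}

\begin{remark}\label{rmk:AV}
Let $q$ be transcendental. Up to the normalization of the generators, and in the notation of \cite[Secs.~6--8]{AV22}, we have $\psi=\Ad(\boldsymbol\ga)\circ\theta_q^{-1}$, $J=R_{X,\tau}$ and $K=\Upsilon$. The parameters allowed there satisfy (C1) and (C2). The K-matrices $K_{X,\tau}$ and $K_{Y,\eta}$ of that paper are the gauge transforms of $K$ by $\boldsymbol\ga^{-1}$ and by $T_{Y,\eta}^{-1}T_{X,\tau}\boldsymbol\ga^{-1}$.\fin
\end{remark}

\section{Proof of the criterion}\label{s:roots}

In this section we prove Theorem~\ref{thm:criterion}. We first evaluate $\fX$ on the Serre elements. We then deform $q$ in order to control the remaining relations.

\subsection{The Serre elements}
Let $i\in\Ins$ and $u=q_i^2$. By Lemma~\ref{lem:Z}, $\ve_i=1$ and $Y_i^*=Y_i$. By \eqref{eq:left}, the numbers $x_m=\pr{F_i^m}{\fX}$ satisfy $x_{m+1}=(y_i+z_i)x_m-y_iz_i(1-u^m)x_{m-1}$. Hence
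\begin{equation}\label{eq:rankone}
x_m=\sum_k\binom mk_{\!u}y_i^kz_i^{m-k},\qquad\text{and}\qquad x_{\ell_i}=y_i^{\ell_i}+z_i^{\ell_i}\ \text{ if }\ell_i<\infty .
\end{equation}
The use of orthogonal polynomials in the next proof is related to \cite{CKY21}.

\begin{lemma}\label{lem:serre}
$\fX$ vanishes on all quantum Serre elements if and only if \textup{(C1)} and \textup{(C2)} hold.
\end{lemma}

\begin{proof}
The Serre element $S_{ij}$ has weight $-\mu$, where $\mu=(1-a_{ij})\al_i+\al_j$. The support of $\nu_k$ consists of $k$, $\tau(k)$ and the components of $X$ adjacent to them. So by Proposition~\ref{prop:X}(i), $\fX_\mu=0$ except in the following three cases.

(a) $\tau(i)=i\notin X$, $j\in X$, and $\{i,j\}$ is a component of $X\cup\{i\}$ of type $\mathsf A_2$. Since $l_j\fX=r_j\fX=0$, we get $\pr{S_{ij}}{\fX}=\pm(q_i+q_i^{-1})\pr{F_j}{Z_i}$. This is nonzero because $\ell_i>2$.

(b) $i\in\Ieq$ and $j=\tau(i)$. Then $Z_i$ and $Z_j$ are scalars, and $\pr{S_{ij}}{\fX}=\pm(Z_i-Z_j)$. By Lemma~\ref{lem:Z} this vanishes if and only if $\ve_i=1$.

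(c) $i,j\in\Ins$. Put $u=q_i^2$, $b=q_i^{a_{ij}}$ and $n=1-a_{ij}$. Define $f_0=F_j$ and $f_{m+1}=f_mF_i-bu^mF_if_m$, so that $f_n=\pm S_{ij}$. By \eqref{eq:leibniz} and induction on $m$, every $\xi\in\wh\cS$ satisfies
\[
\pr{f_m}{E_i\xi}=0,\qquad\pr{f_m}{\xi E_i}=(m)_u(1-b^2u^{m-1})\pr{f_{m-1}}{\xi}.
\]
Put $w_m=\pr{f_m}{\fX}$. Then $w_0=-\si_j$, and the two recursions for $\fX$ give
\[
w_{m+1}=(y_i+z_i)(1-bu^m)\,w_m-y_iz_i(1-u^m)(1-b^2u^{m-1})\,w_{m-1}.
\]
This is the recurrence of the continuous $q$-ultraspherical polynomials \cite[Sec.~14.10.1]{KLS10}. With $(b)_k=\prod_{s=0}^{k-1}(1-bu^s)$, its solution is
\[
w_m=-\si_j\sum_k\binom mk_{\!u}(b)_k\,(b)_{m-k}\;y_i^kz_i^{m-k}.
\]
Since $b^2=u^{1-n}$, we have $(b)_k(b)_{n-k}=(b)_n(-b)^ku^{k(k-1)/2}$. The $q$-binomial theorem now gives
\[
w_n=-\si_j\prod_{s=0}^{-a_{ij}}\big(1-q_i^{a_{ij}+2s}\big)\big(z_i-q_i^{a_{ij}+2s}y_i\big).
\]
If $a_{ij}$ is even, this is zero. If $a_{ij}$ is odd, the factors $1-q_i^{a_{ij}+2s}$ are nonzero by \eqref{eq:H}, and we obtain (C2).
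\end{proof}

\subsection{Deformation}
Assume (C1) and (C2) until the end of the paper. Let $\A$ be the localization of $\F[v]$ at $\hbar=v-q$, and put $v_i=v^{d_i}$. Bold letters denote the objects formed over $\F(v)$ with $v$ in place of $q$. The symbols $\chi$ and $\varpi$ keep their values at $q$.

We lift the parameters as follows. For $i\notin X\cup\Ins$, write $Y_i=c\,\ad(x)E_{\tau(i)}$ with $c\in\F^\times$ and $x$ a word, and define $\bY_i$ by the same formula. Let $i\in\Ins$. If $z_i=q_i^ky_i$ for an odd $k$ with $|k|<\ell_i$, take $|k|$ minimal and lift $(y_i,z_i)$ to $(y_i,v_i^ky_i)$; in this case $\si_i\neq0$. Otherwise keep $y_i$ and $z_i$ constant. The lifted parameters satisfy (C1) and (C2). Over $\F(v)$ the Serre elements generate the ideal of relations. So by Lemma~\ref{lem:serre} and Proposition~\ref{prop:crit}, the lifted series $\bX$ has all its components in $\bU^+$.

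Let $\bU_\A$ and $\bU_\A^\pm$ be the $\A$-subalgebras generated by the usual generators. Put
\[
\ol U=\bU_\A/\hbar\bU_\A=\ol U^-\ot\F[Q]\ot\ol U^+ .
\]
There are surjections $\cT\to\ol U^-\to U^-$; let $\ol\cI$ be the kernel of the second. An element of $\bU^+$ whose values on words lie in $\A$ has a \emph{reduction} in $\cS$, which is a linear form on $\ol U^-$. The reductions of the elements of $\bU^+_\A$ form $U^+$. By \eqref{eq:left}, the reduction of $\bX$ is $\fX$.

The lifts of the scalars $c_i$ and $\ve_i$ are units of $\A$ with residues $c_i$ and $\ve_i$, by \eqref{eq:ci} and Lemma~\ref{lem:Z}. So by \eqref{eq:eps} the lifts of $\phi$ and $\psi$ preserve $\bU_\A$. They induce mutually inverse automorphisms of $\ol U$, again denoted $\phi$ and $\psi$.

\subsection{The remaining relations}
Suppose that $m=\ell_i$ is finite. Then $\chi(m\al_i,\cdot)$ takes values in $\{\pm1\}$, and $\varpi(m\al_i)=(-1)^{m-1}$. For $x\in\bU^+_\ga$ we have
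\begin{equation}\label{eq:adm}
\ad(E_i)^mx=\sum_{s=0}^m(-1)^s\binom ms_{\!v_i^2}v_i^{s(s-1)}v^{s(\al_i,\ga)}\,E_i^{m-s}xE_i^s .
\end{equation}
Modulo $\hbar$, the middle coefficients vanish and the last one is $-\chi(m\al_i,\ga)$. By \eqref{eq:H} and the Serre relations, $\ad(E_i)^mE_k=0$ for $k\ne i$. Moreover $[E_i,F_i^m]\in\hbar\bU_\A$. Hence, in $\ol U$,
\begin{equation}\label{eq:central}
F_i^m\,x=\chi(m\al_i,\ga+\la)\,x\,F_i^m\qquad\big(x\in\ol U^-_{-\ga}\,t_\la\,\ol U^+\big).
\end{equation}
As in \cite{DCK90}, we obtain an operator $D_i$ on $\ol U^-$ by applying
\[
y\mapsto\hbar^{-1}\big(F_i^my-\chi(m\al_i,\ga)\,yF_i^m\big)
\]
to a lift $y\in\bU_\A^-$ of weight $-\ga$.

\begin{lemma}\label{lem:GK}
If $\ell_i<\infty$, then $D_i\ol\cI\subseteq\ol\cI$. If $(\mu,\al_i)>0$, then
\[
\ol\cI_{-\mu}\subseteq F_i\ol\cI+\ol\cI F_i+\F F_i^{\ell_i}+D_i\ol\cI ,
\]
where the last two summands are omitted if $\ell_i=\infty$.
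\end{lemma}

\begin{proof}
Using $\om$, we identify $\ol\cI$ with the radical of $(\cdot,\cdot)$ on $\ol U^+$. Let $\bN$ be the $\A$-subalgebra generated by the $\ad(E_i)^sE_k$, with $k\neq i$ and $0\leqslant s\leqslant-a_{ik}$. As in Lemma~\ref{lem:V}, applied to the subset $\{i\}$, we have $r_i\bN=0$ and $\bU_\A^+=\bigoplus_s\bN E_i^s$. It follows that
\[
(xE_i^s,x'E_i^{s'})=\delta_{ss'}\,(s)_{v_i^2}!\;(x,x')\qquad(x,x'\in\bN).
\]
It also follows that $r_i^{\ell_i}$, and by symmetry $l_i^{\ell_i}$, maps $\bU_\A^+$ into $\hbar\bU^+_\A$. This gives the first claim.

Let $M$ be the radical of the form on $\ol N=\bN/\hbar\bN$. The radical on $\ol U^+$ is
\[
\textstyle\bigoplus_{s<\ell_i}ME_i^s\ \oplus\ \bigoplus_{s\geqslant\ell_i}\ol NE_i^s .
\]
Every element of $\ol NE_i^{\ell_i}$ of the given weight is a multiple of $E_i^{\ell_i}$ or lies in $\sum_kE_k\ol\cI$. Accordingly, in the statement and below, $F_i\ol\cI+\ol\cI F_i$ stands for the full sum $\sum_{k\in I}(F_k\ol\cI+\ol\cI F_k)$ of decomposable relations. It remains to treat $M_\mu$.

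By \eqref{eq:H}, the span of the generators of $\bN$ is stable under the adjoint action of all divided powers $E_i^{(s)}$ and $F_i^{(s)}$. So $\bN$ is an integrable module over Lusztig's form of $U_{v_i}\mathfrak{sl}_2$. On $\bN$ we have $(\ad(E_i)x,x')=(x,l_ix')$ and $\ad(F_i)=\Ad(t_i^{-1})\,l_i$. So $\ad(E_i^{(s)})$ and $\ad(F_i^{(s)})$ are adjoint, up to a unit on each weight space, and $M$ is a submodule of $\ol N$.

Let $M'\subseteq M$ be a finite-dimensional submodule containing $M_\mu$. The dual of $M'/\sum_{s\geqslant1}E_i^{(s)}M'$ consists of highest weight vectors of a finite-dimensional module, and these have nonnegative $\mathfrak{sl}_2$-weight. So the quotient itself has only nonpositive weights, and $M_\mu\subseteq\sum_{s\geqslant1}\ad(E_i^{(s)})M$. In characteristic zero the divided powers are generated by $E_i$ and, if $\ell_i<\infty$, by $E_i^{(\ell_i)}$. The elements of $\ad(E_i)M$ are decomposable relations. Finally, $(\ell_i)_{v_i^2}!$ has a simple zero at $q$. So by \eqref{eq:adm}, for $x\in M$ the element $\ad(E_i^{(\ell_i)})x$ is a multiple of $D_ix$ modulo decomposable relations.
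\end{proof}

\subsection{Divided powers of $Y_i$}
Let $i\notin X$ and $m=\ell_i<\infty$. Write $Y=Y_i$ and $\be=\be_i$. In $U$ we have $F_i^m=0$, and applying $\phi$ gives $Y^m=0$. So $\hbar^{-1}\bY^m$ has a reduction $\eta\in\cS_{m\be}$, and the class $p_0$ of $\om(\bY)^m$ lies in $\ol\cI$.

\begin{lemma}\label{lem:eta}\hfill
\begin{enumerate}
\item $\pr{p_0}{\eta}\ne0$.
\item $\eta x-\chi(m\be,\ga)\,x\eta\in U^+$ for all $x\in U^+_\ga$.
\item $\eta^\dagger+\varpi(m\be)\,\eta\in U^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:V}(ii), the part of the shuffle coproduct of $\bY^s$ whose second leg has weight $\be$ is $(s)_{v_i^2}\bY^{s-1}\ot\bY$. Hence $(\bY^m,\bY^m)=(m)_{v_i^2}!\,(\bY,\bY)^m$, which has a simple zero at $q$.

(ii), (iii) For $k\notin X$, \eqref{eq:eps} gives $\psi(F_k)\in\ol U^+t_k$ and $\psi(E_k)\in\ol U^-_{\theta\al_k}t_k^{-1}$. For $k\in X$ both generators are fixed. So by \eqref{eq:central}, for every $k\in I$, the element $F_i^m$ commutes with $\psi(F_k)$ up to the sign $\chi(m\al_i,\al_k)$, and with $\psi(E_k)$ up to the sign $\chi(m\al_i,\al_k-\theta\al_k)$. Apply $\phi$, which maps $F_i^m$ to a nonzero multiple of $t_i^{-m}\bY^m$. We obtain, in $\ol U$,
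\[
\bY^mE_k=\chi(m\be,\al_k)\,E_k\bY^m,\qquad[\bY^m,F_k]=0 .
\]
The first identity shows that $\hbar^{-1}(\bY^mx-\chi(m\be,\ga)x\bY^m)\in\bU^+_\A$ for $x\in\bU_\A^+$ of weight $\ga$, which gives (ii). By \eqref{eq:comm}, the second shows that $l_k\bY^m$ and $r_k\bY^m$ lie in $\hbar\bU_\A^+$. So $l_k\eta,\,r_k\eta\in U^+$, and (iii) is Lemma~\ref{lem:antipode} for $\eta^\dagger$.
\end{proof}

\begin{proposition}\label{prop:D}
If $i\in\Ins$, assume that $y_i^m+z_i^m=0$. Let $\mu\in Q^+$, and suppose that all components of $\fX$ of height less than $\hgt(\mu)$ lie in $U^+$. Put $\ga=\mu-m\nu_i$. Then there is $c\in\F^\times$ such that, for all $p\in\ol\cI$ of weight $m\al_i-\mu$,
\[
\pr{D_ip}{\fX}=c\,\big(1-\ve_i^m\varpi(m\nu_i)\big)\,\pr{p}{\fX_\ga\,\eta}.
\]
\end{proposition}

\begin{proof}
Put $c_0=(-1)^mv^{(\al_i,\be)m(m-1)/2}$. We claim that there is $P\in\bU_\A^+$ with
\begin{equation}\label{eq:lm}
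l_i^m\bX=(c_0\bY^m+\hbar P)\,\bX,\qquad r_i^m\bX=\bX\,\big(c_0(\bY^*)^m+\hbar P\big).
\end{equation}
If $i\notin\Ins$, then $l_i\bY=0=r_i\bY^*$ by Lemma~\ref{lem:V}(i). Iterating the two recursions gives \eqref{eq:lm} with $P=0$.

If $i\in\Ins$, iteration gives $l_i^m\bX=P'\bX$ and $r_i^m\bX=\bX P'$ for one and the same $P'\in\A[E_i]$, with leading term $c_0\bY^m$. By hypothesis and \eqref{eq:rankone}, $x_m=0$. The recurrence then gives $x_s=0$ for all $s\geqslant m$. So $l_i^m$ kills the invertible series $\sum_s\fX_{s\al_i}$, and the reduction of $P'$ is zero. Since $E_i^s\ne0$ in $U^+$ for $s<m$, the lower coefficients of $P'$ are divisible by $\hbar$. This proves \eqref{eq:lm}.

Now pair \eqref{eq:lm} with a lift of $p$. Only components of $\fX$ of height less than $\hgt(\mu)$ occur. So the terms involving $P$ reduce to elements of $U^+$, and these vanish on $p$. Thus, up to the factor $c_0(q)$,
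\[
\pr{D_ip}{\fX}=\big\langle p,\ \eta\,\fX_\ga-\chi(m\al_i,m\be+\ga)\,(-\ve_i)^m\,\fX_\ga\,\eta^\dagger\big\rangle .
\]
We may assume $\fX_\ga\neq0$. Then $\theta\ga=-\ga$, so $\chi(m\be,\ga)=\chi(m\al_i,\ga)$. By Lemma~\ref{lem:eta}(ii),(iii), the right-hand side equals
\[
\chi(m\al_i,\ga)\,\big(1+(-\ve_i)^m\chi(m\al_i,m\be)\,\varpi(m\be)\big)\,\pr{p}{\fX_\ga\,\eta}.
\]
Finally, $\varpi(m\nu_i)=(-1)^{m-1}\chi(m\al_i,m\be)\,\varpi(m\be)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
(i) Suppose that $K$ exists, so that $\fX$ vanishes on $\cI$. Lemma~\ref{lem:serre} gives (C1) and (C2), so the constructions above apply. Let $q$ be a root of unity. Since $F_i^{\ell_i}\in\cI$, formula \eqref{eq:rankone} gives the second half of (C3). By Lemma~\ref{lem:GK}, $D_ip_0\in\ol\cI$. Proposition~\ref{prop:D}, with $\mu=\ell_i\nu_i$ and $p=p_0$, and Lemma~\ref{lem:eta}(i) give the first half.

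(ii) Assume (C1)--(C3) and let $\mu$ be a first obstruction. By Lemma~\ref{lem:antipode}, $q^{2n(\mu)}=1$, and $\fX_\mu$ vanishes on the decomposable relations $\sum_k(F_k\ol\cI+\ol\cI F_k)$. Let $i\in I$ with $\ell_i<\infty$. Then $\fX$ vanishes on $F_i^{\ell_i}$, by (C3) if $i\in\Ins$ and by Proposition~\ref{prop:X}(i) otherwise. Also $\fX_\mu$ vanishes on $D_i\ol\cI$. For $i\in X$ this holds because $l_i\bX=r_i\bX=0$, and for $i\notin X$ it follows from Proposition~\ref{prop:D} and (C3). Since $\fX_\mu$ does not vanish on $\ol\cI$, Lemma~\ref{lem:GK} forces $(\mu,\al_i)\leqslant0$ for all $i\in I$.

(iii) A weight $\mu$ as in (ii) is a nonzero element of $Q^+$ with $(\mu,\mu)\leqslant0$. This is impossible in finite type. It also implies $n(\mu)<0$, so that $q$ is a root of unity. Hence in both cases there is no first obstruction, and Proposition~\ref{prop:crit} applies.\qed

\end{document}
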